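\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Pbb}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Bin}{Bin}

\title{A short proof of the reconstruction threshold\\ for random graphs from 2-neighborhoods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen recently showed that the rooted 2-neighborhoods of $G(n,p)$ determine it up to isomorphism, with high probability, once $p\ge n^{-3/4}(\log n)^3$. We give a short proof by a single encoding argument, using no probabilistic tools beyond the inequalities of Markov and Chernoff. The proof works down to $p=Cn^{-3/4}(\log n)^{1/4}$, which matches the lower bound of Johnston, Kronenberg, Roberts and Scott up to the value of the constant $C$.
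\end{abstract}

\section{Introduction}\label{sec:intro}

In graph shotgun assembly, introduced by Mossel and Ross~\cite{MR}, one receives an unlabelled ball around each vertex of an unknown graph and tries to put the graph back together. We study balls of radius $2$ in the Erd\H{o}s--R\'enyi graph $G(n,p)$.

Write $B_2(F,u)$ for the induced subgraph of $F$ on the vertices within distance $2$ of $u$, with $u$ as its root. The \emph{deck} of $F$ is the multiset of the rooted isomorphism types of these balls. A graph is \emph{reconstructible} if its deck determines it up to isomorphism among all graphs.

Improving on results of Gaudio and Mossel~\cite{GM}, Johnston, Kronenberg, Roberts and Scott~\cite[Theorems~3 and~4]{JKRS} found a constant $\delta>0$ such that $G(n,p)$ is reconstructible with high probability for $p\ge n^{-2/3-\delta}$, and proved that with high probability it is not reconstructible for
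\begin{equation}\label{eq:lower}
n^{-5/4}\ll p\le \tfrac13 n^{-3/4}(\log n)^{1/4}.
\end{equation}
Chen~\cite[Theorem~1.1]{Chen} then showed that $3/4$ is the correct exponent, by proving reconstructibility for $n^{-3/4}(\log n)^3\le p\le n^{-2/3-\gamma}$, with $\gamma>0$ small and fixed. We give a simpler proof of this theorem, which covers a wider range.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that $G(n,p)$ is reconstructible with high probability whenever
\begin{equation}\label{eq:range}
Cn^{-3/4}(\log n)^{1/4}\le p=o(n^{-2/3}).
\end{equation}
\end{theorem}

The positive result of~\cite{JKRS} removes the upper restriction on $p$. In view of~\eqref{eq:lower}, the second reconstruction transition therefore occurs at $p=\Theta\bigl(n^{-3/4}(\log n)^{1/4}\bigr)$. None of the results just quoted is used in the proof of Theorem~\ref{thm:main}.

\subsection{Related work}

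\paragraph{Reconstruction from 2-neighborhoods.}
The proof in~\cite{Chen} has two halves. A count in the configuration model shows that a typical competitor differs from $G(n,p)$ in $o(n^2p)$ edges. A separate rigidity argument then shows that a nonzero difference must have size $\Omega(n^2p)$. Our proof grows out of the first half. We take four ideas from~\cite{Chen}: a neighbor of a root can be identified by counting 5-cycle witnesses; a sparse random sample of edges retains enough witnesses; this identification can be propagated along alternating cycles; and atypical competitors can be discarded because graphs with the same deck are equally likely.

What is new is a count that works for differences of every size. This makes the second half unnecessary, together with the estimates that support it (\cite[Lemmas~2.7, 2.8 and~B.1, Propositions~2.9 and~4.1]{Chen}). We also do without the configuration model, degree fingerprints, and the results of Baron--Kahn and McKay--Wormald used there.

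\paragraph{Reconstruction from 1-neighborhoods.}
Huang and Tikhomirov~\cite{HT} located the transition for radius $1$ at $n^{-1/2}$, up to polylogarithmic factors. They too prove approximate uniqueness first and exact uniqueness afterwards. The map $\tau$ on oriented edges in Section~\ref{sec:encoding} comes from Step~IV of their proof. The idea behind Lemma~\ref{lem:near}, that an edge cannot move while the short cycles through it stay in place, appears in that step and in~\cite[Section~4]{Chen}.

\paragraph{Encoding arguments.}
We bound the probability of a bad graph by describing it through a nearby graph and a small amount of extra information. This is a familiar device, used for instance in the work on expectation thresholds~\cite{FKNP,PP}.

\subsection{Proof overview}

Let $F\ne H$ be typical graphs whose balls are isomorphic at every vertex. Let $K$ consist of the edges that are preserved by the isomorphisms at both endpoints, and suppose that $F$ has $k$ further edges. Under $G(n,p)$, the probability of $F$ is about $p^k$ times that of $K$. It is thus enough to show that, given $K$ and $k$, there are far fewer than $p^{-k}$ possibilities for $F$.

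The $k$ edges fall into at most $k/2$ alternating cycles. We record a \emph{seed} of at most $k/32$ edges, for which there are at most $n^{k/8}$ choices. Together with $K$, the seed lets us trace each cycle from any one of its edges. The seed also tells us where to look for these starting edges: each of them closes a 5-cycle through a seed edge, which leaves at most $k(np)^3$ candidates. The total weight is therefore roughly
\[
n^{k/8}\binom{k(np)^3}{k/2}p^k\le\bigl(3n^{1/8}(np)^{3/2}p\bigr)^k\le(3n^{-1/24})^k,
\]
and the sum over $k\ge1$ tends to zero.

\paragraph{Organization.}
Section~\ref{sec:prelim} states the three properties of $G(n,p)$ that we need. Section~\ref{sec:encoding} contains the encoding, and Section~\ref{sec:final} deduces Theorem~\ref{thm:main}. The three properties are verified in Appendix~\ref{app:typical}.

\section{Preliminaries}\label{sec:prelim}

Graphs have vertex set $[n]$ unless they are balls or are obtained by deleting a vertex, and $n$ is large. We reserve the letter $G$ for the random graph $G(n,p)$. A \emph{4-path} has four edges and five distinct vertices. Put
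\[
d=np,\qquad \lambda=n^3p^4=d^3p,\qquad \eps=2^{-7},\qquad \theta=\eps^8/600,\qquad C=(12/\theta)^{1/4}.
\]
We assume~\eqref{eq:range} from now on, so that
\begin{equation}\label{eq:parameters}
\theta\lambda\ge12\log n,\qquad d\ge n^{1/4},\qquad d^2p=o(1),\qquad \lambda=o(d).
\end{equation}
We use the following Chernoff bounds (see~\cite[Section~2.1]{JLR}). If $Z$ is binomial with mean $\mu$, then for $0<\alpha\le1$ and $t\ge\mu$,
\begin{equation}\label{eq:chernoff}
\Pbb(Z\le\mu/2)\le e^{-\mu/8},\qquad
\Pbb(|Z-\mu|\ge\alpha\mu)\le2e^{-\alpha^2\mu/3},\qquad
\Pbb(Z\ge t)\le(e\mu/t)^t.
\end{equation}

\subsection{Local isomorphisms}

As in~\cite{Chen}, the notation $F\equiv_2H$ means that for each $u\in[n]$ there is an isomorphism $f_u\colon B_2(F,u)\to B_2(H,u)$ with $f_u(u)=u$. Such a map sends the neighborhood $N_F(u)$ bijectively to $N_H(u)$. In particular, $F$ and $H$ have the same number of edges.

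For distinct vertices $u,v$, adjacent or not, let
\[
\Gamma_u^F(v)=\{r\in N_F(u):\ F\text{ contains a 4-path of the form }u\,r\,x\,y\,v\}.
\]
If $uv\in E(F)$, then every 4-path from $u$ to $v$ forms a 5-cycle with $uv$, and so lies inside $B_2(F,u)$. The same is true in $H$. Hence $f_u$ maps the 4-paths from $u$ to $v$ in $F$ bijectively to the 4-paths from $u$ to $f_u(v)$ in $H$, and
\begin{equation}\label{eq:transport}
f_u\bigl(\Gamma_u^F(v)\bigr)=\Gamma_u^H\bigl(f_u(v)\bigr)\qquad\text{for all }uv\in E(F).
\end{equation}

\subsection{Typical graphs}

Call a graph $F$ \emph{typical} if it has the following three properties.
\begin{enumerate}[label=(T\arabic*),leftmargin=*]
\item\label{T1} All degrees are at most $2d$.
\item\label{T2} Any two distinct vertices are joined by at least $\lambda/300$ internally disjoint 4-paths.
\item\label{T3} $|\Gamma_u^F(v)\cap\Gamma_u^F(z)|<\theta\lambda$ for all distinct $u,v,z$.
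\end{enumerate}
The last two are variants of~\cite[Lemmas~2.5 and~2.6]{Chen}.

\begin{lemma}\label{lem:typical}
With high probability, $G$ is typical.
\end{lemma}

\section{Proof of uniqueness among typical graphs}\label{sec:encoding}

Call $F$ \emph{ambiguous} if it is typical and $F\equiv_2H$ for some typical graph $H\ne F$.

\begin{theorem}\label{thm:ambiguous}
The probability that $G$ is ambiguous is $O(n^{-1/24})$.
\end{theorem}

For each ambiguous $F$, choose such a graph $H$ and isomorphisms $f_u$, $u\in[n]$. An edge $uv$ of $F$ is \emph{fixed} if $f_u(v)=v$ and $f_v(u)=u$, and \emph{moved} otherwise. Let $K$ be the graph of fixed edges and let $k$ be the number of moved edges. Then $K$ is a subgraph of both $F$ and $H$. These graphs are distinct and have equally many edges, so
\[
k=|E(F)\setminus E(K)|=|E(H)\setminus E(K)|\ge1.
\]
The next three lemmas give a short description of $F$ in terms of $K$.

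\subsection{Alternating cycles}

Each edge $uv$ gives two \emph{arcs}, $(u,v)$ and $(v,u)$. Let $\rho(u,v)=(v,u)$ be reversal. The map $\Phi(u,v)=(u,f_u(v))$ is a bijection from the arcs of $F$ to the arcs of $H$. Pulling reversal in $H$ back to $F$ gives the map $\tau=\Phi^{-1}\rho\,\Phi$ on the arcs of $F$. Explicitly,
\begin{equation}\label{eq:tau}
\tau(u,v)=\bigl(w,f_w^{-1}(u)\bigr),\qquad\text{where }w=f_u(v).
\end{equation}

\begin{lemma}\label{lem:cycles}
There is a set $R$ of at most $k/2$ moved edges such that the arcs reachable from the arcs of $R$ by repeatedly applying $\rho$ and $\tau$ are exactly the arcs of the moved edges.
\end{lemma}

\begin{proof}
Both $\rho$ and $\tau$ are involutions without fixed points, so we may view them as perfect matchings on the set of arcs of $F$. By~\eqref{eq:tau}, we have $\tau(u,v)=\rho(u,v)$ exactly when $uv$ is fixed. On the remaining $2k$ arcs the two matchings have no pair in common, so their union splits these arcs into alternating cycles of length at least $4$. There are at most $k/2$ such cycles. Pick one arc from each, and let $R$ be the set of underlying edges.
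\end{proof}

\subsection{Seeds}

A \emph{seed} $\sigma$ consists of sets $S\subseteq E(F)\setminus E(K)$ and $T\subseteq E(H)\setminus E(K)$, together with the two labels $f_u(v)$ and $f_v(u)$ for each $uv\in S$. Given a seed, let $F_0=K\cup S$ and $H_0=K\cup T$. For $u\in[n]$ and $v,w\in[n]\setminus\{u\}$, possibly equal, define the \emph{score}
\[
s_u(v,w)=\bigl|f_u\bigl(\Gamma_u^{F_0}(v)\bigr)\cap\Gamma_u^{H_0}(w)\bigr|.
\]
All scores can be computed from $K$ and $\sigma$ alone. Indeed, the value $f_u(r)$ is needed only when $ur\in E(F_0)$. It equals $r$ if $ur\in E(K)$, and it is recorded in the seed if $ur\in S$.

\begin{lemma}\label{lem:seed}
There is a seed with $|S|+|T|\le k/32$ such that
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item for each arc $(u,v)$ of $F$, the vertex $w=f_u(v)$ is the unique solution of $s_u(v,w)\ge\theta\lambda$;
\item for each arc $(u,w)$ of $H$, the vertex $v=f_u^{-1}(w)$ is the unique solution of $s_u(v,w)\ge\theta\lambda$.
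\end{enumerate}
\end{lemma}

\begin{proof}
Whatever the seed, there are no other solutions. If $uv\in E(F)$ and $w\ne f_u(v)$, then \eqref{eq:transport} and property~\ref{T3} of $H$ give
\[
s_u(v,w)\le\bigl|\Gamma_u^H(f_u(v))\cap\Gamma_u^H(w)\bigr|<\theta\lambda.
\]
If $uw\in E(H)$ and $v\ne f_u^{-1}(w)$, then \eqref{eq:transport} and property~\ref{T3} of $F$ give
\[
s_u(v,w)\le\bigl|\Gamma_u^F(v)\cap\Gamma_u^F(f_u^{-1}(w))\bigr|<\theta\lambda.
\]
It remains to find a small seed for which $s_u(v,f_u(v))\ge\theta\lambda$ for all arcs $(u,v)$ of $F$.

Keeping $F$ and $H$ fixed, put each edge of $E(F)\setminus E(K)$ into $S$ with probability $\eps$, and each edge of $E(H)\setminus E(K)$ into $T$ with probability $\eps$, all $2k$ choices being independent. The mean of $|S|+|T|$ is $k/64$, so by Markov's inequality $|S|+|T|\le k/32$ with probability at least $1/2$.

For an arc $(u,v)$ of $F$, take at least $\lambda/300$ internally disjoint 4-paths from $u$ to $v$ in $F$, as provided by~\ref{T2}. Say that such a path $P$ \emph{survives} if $P\subseteq F_0$ and $f_u(P)\subseteq H_0$. This has probability at least $\eps^8$. The paths are edge-disjoint, and so are their images under $f_u$, so they survive independently. Each surviving path contributes the image of its second vertex to the intersection defining $s_u(v,f_u(v))$, and these vertices are distinct. Thus the score stochastically dominates a binomial variable of mean at least $\eps^8\lambda/300=2\theta\lambda$. By~\eqref{eq:chernoff} and~\eqref{eq:parameters},
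\[
\Pbb\bigl(s_u(v,f_u(v))<\theta\lambda\bigr)\le e^{-\theta\lambda/4}\le n^{-3}.
\]
There are fewer than $n^2$ arcs, so the seed has all the required properties with probability at least $1/2-1/n>0$.
\end{proof}

The same seed restricts where the moved edges can be.

\begin{lemma}\label{lem:near}
For a seed as in Lemma~\ref{lem:seed}, the endpoints of every moved edge are joined by a 4-path in $F_0$ that contains an edge of $S$.
\end{lemma}

\begin{proof}
Name the endpoints $u,v$ so that $f_u(v)\ne v$. Suppose that every 4-path from $u$ to $v$ in $F_0$ lies in $K$. Then $\Gamma_u^{F_0}(v)=\Gamma_u^K(v)$. This set is fixed pointwise by $f_u$, and it is contained in $\Gamma_u^{H_0}(v)$ because $K\subseteq H_0$. Hence
\[
s_u(v,v)=|\Gamma_u^{F_0}(v)|\ge s_u(v,f_u(v))\ge\theta\lambda,
\]
contrary to the uniqueness in Lemma~\ref{lem:seed}(a).
\end{proof}

\subsection{Counting the descriptions}

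\begin{proof}[Proof of Theorem~\ref{thm:ambiguous}]
For each ambiguous $F$, choose a set $R$ as in Lemma~\ref{lem:cycles} and a seed $\sigma$ as in Lemma~\ref{lem:seed}. We claim that $(K,\sigma,R)$ determines $F$. The scores are known from $K$ and $\sigma$. Given any arc $(u,v)$ of $F$, Lemma~\ref{lem:seed}(a) identifies $w=f_u(v)$. Then $(w,u)$ is an arc of $H$, and Lemma~\ref{lem:seed}(b) identifies $f_w^{-1}(u)$. By~\eqref{eq:tau}, we have found $\tau(u,v)$. Starting from $R$, we can therefore apply $\rho$ and $\tau$ repeatedly to recover all moved edges, and adding them to $K$ gives $F$.

Now fix a graph $K$ and an integer $k\ge1$, and let $\mathcal A(K,k)$ be the set of ambiguous graphs that give rise to this $K$ and $k$. We count the pairs $(\sigma,R)$ that occur for its members.

A seed can be written as a list of $\lfloor k/32\rfloor$ entries. Each entry is an edge of $S$ with its two labels, an edge of $T$, or a blank, so it has at most $\binom n2n^2+\binom n2+1\le n^4$ possible values. Hence at most $n^{k/8}$ seeds occur.

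Fix one of them. The graph $F_0=K\cup S$ is then known, and its degrees are at most $2d$ by~\ref{T1}. An edge of $S$ lies on at most $4(2d)^3=32d^3$ of the 4-paths in $F_0$: choose its position on the path, and then the other three vertices. By Lemma~\ref{lem:near}, the set $R$ is therefore contained in a known set of $N\le32d^3|S|\le kd^3$ pairs. Writing $x=1/(2d^3)\le1$, we see that the number of choices for $R$ is at most
\[
\sum_{j\le k/2}\binom Nj\le x^{-k/2}(1+x)^N\le(2ed^3)^{k/2}.
\]
It follows that $|\mathcal A(K,k)|\le n^{k/8}(2ed^3)^{k/2}$.

Every $F\in\mathcal A(K,k)$ has $k$ more edges than $K$, so
\[
\Pbb(G=F)=\Pbb(G=K)\Bigl(\frac p{1-p}\Bigr)^k.
\]
We sum over all graphs $K$ on $[n]$ and all $k$. Since $\sum_K\Pbb(G=K)=1$, and $d^{3/2}p=n^{3/2}p^{5/2}\le n^{-1/6}$ by~\eqref{eq:range}, we obtain
\[
\Pbb(G\text{ is ambiguous})
\le\sum_{k\ge1}\biggl(\frac{\sqrt{2e}\,n^{1/8}d^{3/2}p}{1-p}\biggr)^k
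\le\sum_{k\ge1}\bigl(3n^{-1/24}\bigr)^k=O(n^{-1/24}).\qedhere
\]
\end{proof}

\section{From typical competitors to all competitors}\label{sec:final}

The last step is the argument of~\cite[Lemma~5.1]{Chen}. We apply it to labelled graphs, so that automorphisms play no role.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\mathcal U$ be the set of typical graphs that are not ambiguous. Lemma~\ref{lem:typical} and Theorem~\ref{thm:ambiguous} give $\Pbb(G\notin\mathcal U)=o(1)$.

Each equivalence class of $\equiv_2$ contains at most one member of $\mathcal U$. All graphs in a class have the same number of edges, and hence the same probability. So if a class has two or more members, then at least half of its probability lies outside $\mathcal U$. Summing over these classes yields
\[
\Pbb(G\equiv_2H\text{ for some }H\ne G)\le2\,\Pbb(G\notin\mathcal U)=o(1).
\]
Any graph with the same deck as $G$ can be relabelled, by matching up isomorphic balls, to give a graph $H$ on $[n]$ with $G\equiv_2H$. With high probability the only such $H$ is $G$ itself, and then $G$ is reconstructible.
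\end{proof}

\appendix
\section{Proof of Lemma~\ref{lem:typical}}\label{app:typical}

\begin{proof}[Proof of \ref{T1}]
By~\eqref{eq:chernoff}, some degree exceeds $2d$ with probability at most $2ne^{-(n-1)p/3}=o(1)$.
\end{proof}

\begin{proof}[Proof of \ref{T2}]
Fix $u\ne v$ and disjoint sets $V_1,V_2,V_3\subseteq[n]\setminus\{u,v\}$ of size $\lceil n/4\rceil$. Reveal $A=N_G(u)\cap V_1$ and $B=N_G(v)\cap V_3$. With probability $1-e^{-\Omega(d)}$ both sets have size at least $d/5$, and we condition on such an outcome.

Go through the vertices $y\in V_2$ one at a time, revealing the edges from $y$ to $A\cup B$. If $y$ has an unused neighbor $a\in A$ and an unused neighbor $b\in B$, record one such path $u\,a\,y\,b\,v$ and mark $a$ and $b$ as used. The recorded paths are internally disjoint. As long as there are fewer than $\lambda/300=o(d)$ of them, the next vertex yields a path with conditional probability at least
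\[
\bigl(1-(1-p)^{d/5-\lambda/300}\bigr)^2\ge(dp/6)^2,
\]
because $dp=o(1)$. So the probability of finishing with fewer than $\lambda/300$ paths is at most $\Pbb(Z<\lambda/300)$, where $Z\sim\Bin(\lceil n/4\rceil,(dp/6)^2)$. The mean of $Z$ is at least $\lambda/144$, so~\eqref{eq:chernoff} bounds this probability by $e^{-\lambda/1152}\le n^{-3}$. Now take a union bound over $u$ and $v$.
\end{proof}

\begin{proof}[Proof of \ref{T3}]
Let $N^j(X)$ be the set of vertices within distance $j$ of a set $X$ in $G$. For fixed $X$ with $1\le|X|\le3d^2$, we have
\[
|N^1(X)\setminus X|\sim\Bin\bigl(n-|X|,\,1-(1-p)^{|X|}\bigr).
\]
Since $d^2p=o(1)$, the mean is $(1-o(1))d|X|$, uniformly in $X$. By~\eqref{eq:chernoff}, a relative deviation of $d^{-1/3}$ or more has probability at most $2\exp(-d^{1/3}|X|/4)$. There are at most $n^i$ sets of size $i$, and $d^{1/3}\ge n^{1/12}$. Hence, with high probability, $|N^1(X)|=(1+o(1))d|X|$ for all these sets simultaneously.

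On this event, three applications give $|N^3(X)|=(1+o(1))d^3|X|$ whenever $|X|\in\{1,2\}$. Therefore, for all $v\ne z$,
\begin{equation}\label{eq:balls}
|N^3(\{v\})\cap N^3(\{z\})|=|N^3(\{v\})|+|N^3(\{z\})|-|N^3(\{v,z\})|=o(d^3).
\end{equation}

For distinct $u,v,z$, let $W$ be the set of vertices within distance $3$ of both $v$ and $z$ in $G-u$. Then $\Gamma_u^G(v)\cap\Gamma_u^G(z)\subseteq N_G(u)\cap W$. By~\eqref{eq:balls}, with high probability $|W|\le e^{-2}\theta d^3$ for all triples. For a fixed triple, $W$ is determined by $G-u$, and given $G-u$ the size of $N_G(u)\cap W$ has distribution $\Bin(|W|,p)$. The last bound in~\eqref{eq:chernoff} gives
\[
\Pbb\bigl(|W|\le e^{-2}\theta d^3\ \text{ and }\ |N_G(u)\cap W|\ge\theta\lambda\bigr)\le e^{-\theta\lambda}\le n^{-12}.
\]
A union bound over the at most $n^3$ triples proves~\ref{T3}.
\end{proof}

\end{document}
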